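\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DO}{\Delta_\Omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Step}[1]{\par\smallskip\noindent{\it Step} #1.}

\begin{document}

\begin{center}
{\LARGE Global Existence and Uniqueness of\\[2pt]
Biharmonic Wave Maps in Dimensions up to Three}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract.}
The Cauchy problem for biharmonic wave maps from $\R^{1+d}$ into an arbitrary compact manifold is studied in all the energy-subcritical dimensions $d\le3$. A Strichartz estimate of Koch--Tzvetkov type is proved for every weak solution of finite energy. It implies that large smooth data in three dimensions give global smooth solutions, and that the problem is globally well-posed in the energy space with unconditional uniqueness.

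\section{Introduction}

Let $N\subset\R^L$ be a smooth compact submanifold without boundary. Biharmonic wave maps are the critical points of the action $\iint(|u_t|^2-|\Delta u|^2)\,dx\,dt$ among maps $u:\R^{1+d}\to N$. They are the analogue, for the plate equation, of ordinary wave maps. The Euler--Lagrange equation is
\begin{equation}\label{eq:BW}
u_{tt}+\Delta^2u\perp T_uN,
\end{equation}
and we refer to it as (BW). For the unit sphere it reads
\[
u_{tt}+\Delta^2u=\bigl(|\Delta u|^2-|u_t|^2-\Delta|\nabla u|^2-2\operatorname{div}(\Delta u\cdot\nabla u)\bigr)u .
\]
Regular solutions conserve the energy
\[
E=\tfrac12\|u_t\|_2^2+\tfrac12\|\Delta u\|_2^2 .
\]
The symmetry $u\mapsto u(\lambda^2t,\lambda x)$ multiplies $E$ by $\lambda^{4-d}$, so (BW) is energy-subcritical exactly when $d\le3$. We prescribe
\begin{equation}\label{eq:ID}
(u(0),u_t(0))=(u_0,u_1)
\end{equation}
in one of the classes
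\[
X^k=\{(u_0,u_1):\R^d\to TN\ ;\ \nabla u_0\in H^{k-1},\ u_1\in H^{k-2}\},\qquad k=2,3,\dots,
\]
and write $\|(u_0,u_1);X^k\|=\|\nabla u_0\|_{H^{k-1}}+\|u_1\|_{H^{k-2}}$. The class $X^2$ is the energy space.

We recall what is known about this problem. Herr--Lamm--Schnaubelt \cite{HLS} constructed global weak solutions of finite energy when $N$ is a sphere, without proving uniqueness. For general $N$, Herr--Lamm--Schmid--Schnaubelt \cite{HLSS} proved local well-posedness in $X^k$ for $k>[d/2]+2$, together with a blow-up criterion. Schmid \cite{S1} showed by energy estimates that smooth solutions are global if $d=1,2$. For $d\ge3$ he obtained global solutions for data that are small in a critical Besov space, for a class of targets containing the sphere \cite{S2}.

As far as we know, it has remained open whether large smooth solutions can blow up in the last subcritical dimension $d=3$, even for the sphere. Neither are we aware of a uniqueness theorem in the energy space in any dimension. The difficulty for $d=3$ is easy to locate. Higher Sobolev norms are controlled by $\int\|\nabla u\|_\infty^2dt$ and a similar quantity for $u_t$, whereas the energy gives only $\nabla u\in H^1$. This misses $L^\infty$ by a logarithm for $d=2$, but by half a derivative for $d=3$. We settle both questions here.

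Let $P(p)$ be the orthogonal projection of $\R^L$ onto $T_pN$.

\begin{definition}
A map $u:I\times\R^d\to N$ is a \emph{weak solution} of (BW) on an interval $I$ if $\nabla u\in L^\infty(I';H^1)$ and $u_t\in L^\infty(I';L^2)$ for every compact $I'\subset I$, and
\begin{equation}\label{eq:weak}
\iint\bigl\{u_t\cdot\partial_t(P(u)\psi)-\Delta u\cdot\Delta(P(u)\psi)\bigr\}dx\,dt=0
\end{equation}
for every smooth $\R^L$-valued $\psi$ with compact support in the interior of $I\times\R^d$.
\end{definition}

By Lemma \ref{lem:z} below, $u_t$ is then weakly continuous in $L^2$, so \eqref{eq:ID} makes sense.

\begin{theorem}\label{thm:energy}
Let $1\le d\le3$ and $(u_0,u_1)\in X^2$. Then \textup{(BW)} with \eqref{eq:ID} has a weak solution $u$ on $\R$. It satisfies $(u-u_0,u_t)\in C(\R;H^2\oplus L^2)$ and conserves $E$. Every weak solution with the same data, on any interval containing $0$, coincides with $u$. Moreover, if $(u_0^n,u_1^n)\in X^2$ and $(u_0^n-u_0,u_1^n-u_1)\to0$ in $H^2\oplus L^2$, then the corresponding solutions satisfy $(u^n-u,u^n_t-u_t)\to0$ in $C([-T,T];H^2\oplus L^2)$ for every $T>0$.
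\end{theorem}

\begin{theorem}\label{thm:reg}
Let $1\le d\le3$, $k\ge3$ and $(u_0,u_1)\in X^k$. Then the solution of Theorem \textup{\ref{thm:energy}} satisfies
\begin{equation}\label{eq:growth}
\sup_{|t|\le T}\|(u(t),u_t(t));X^k\|\le\bigl(2+\|(u_0,u_1);X^k\|\bigr)^C
\end{equation}
for every $T>0$, where $C$ depends only on $N,k,T$ and an upper bound for $\|(u_0,u_1);X^2\|$. If $k\ge4$, then $(u-u_0,u_t)\in C(\R;H^k\oplus H^{k-2})$. In particular, data in $\bigcap_kX^k$ give global smooth solutions.
\end{theorem}

\begin{remark}
(1) There is no restriction on the size of the data or on the curvature or topology of $N$. The uniqueness requires neither an energy inequality nor an auxiliary space-time norm.

(2) The solution depends on the data in a H\"older continuous way with respect to the norm of $H^1\oplus H^{-1}$; see Proposition \ref{prop:diff}.

(3) The proofs use subcriticality throughout and give nothing for $d=4$.
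\end{remark}

Our strategy is taken from the work of Nakamura--Wada \cite{NW} on the Maxwell--Schr\"odinger system. They apply Strichartz estimates on time intervals whose length depends on the frequency, a device due to Koch--Tzvetkov \cite{KT}, Kenig--Koenig \cite{KK} and J.~Kato \cite{K}. In this way they gain almost half a derivative from the conserved quantities alone, and they combine the gain with energy estimates for covariant derivatives. For (BW) we prove
\[
\int_0^T\|\nabla u\|_{B^{1/2}_{6,2}}^2dt\le C ,
\]
with a corresponding bound for $u_t$, where $C$ depends only on $N$, $T$ and the energy norm. This is the missing half derivative, with nothing to spare. It controls $\nabla u$ in $L^2_tL^\infty_x$ up to the square root of a logarithm. That is just enough for the arguments of Brezis--Gallou\"et \cite{BG} and Yudovich \cite{Y}, as in the study of the cubic Schr\"odinger equation on compact three-manifolds by Burq--G\'erard--Tzvetkov \cite{BGT}.

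To obtain the estimate we write (BW) as a covariant Schr\"odinger equation for $u_t+iP(u)\Delta u$, in the spirit of \cite{CSU}. This equation contains terms like $|u_t|^2$, which are only integrable and are too singular for the Koch--Tzvetkov argument. We remove them by parallel transport along the linear heat flow of $u$ in $\R^L$. This is a simplified form of Tao's caloric gauge \cite{T}, and it exists for all data. Two solutions are compared by parallel transport, as in McGahagan \cite{M}. Their difference is measured with the resolvent of the covariant Laplacian, which Bejenaru--Tataru \cite{BT} used to define negative norms for the magnetic Schr\"odinger equation.

The plan is as follows. In \S2 we collect the local theory, the Koch--Tzvetkov type estimate and estimates for covariant derivatives. In \S3 we derive the Schr\"odinger equation, construct the gauge and prove the space-time bound. Regular solutions are shown to be global in \S4, and the difference of two weak solutions is estimated in \S5. In \S6 we construct solutions in the energy space and complete the proofs of both theorems.

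We end the introduction with notation. The norm of $L^p(\R^d)$ is $\|\cdot\|_p$, and $\langle a,b\rangle=\operatorname{Re}\int a\cdot\bar b\,dx$. We put $J=(1-\Delta)^{-1}$. The operators $\Pi_l$, $l\ge0$, form an inhomogeneous Littlewood--Paley decomposition, $S_n=\sum_{l\le n}\Pi_l$, and $\|a\|_{B^s_{6,2}}^2=\sum_l2^{2sl}\|\Pi_la\|_6^2$. We write $L^p_TY=L^p(0,T;Y)$ and
\[
\cT=L_T^\infty H^2\cap W^{1,\infty}_TL^2 .
\]
The elements of $\cT$ with compact support in $(0,T)\times\R^d$ form the space $\cT_c$. The index $\mu$ runs over $0,\dots,d$, with $\partial_0=\partial_t$. The index $j$ runs over $1,\dots,d$ and is summed when repeated. The symbols $c(u)$ and $c(u,u')$ stand for multilinear maps depending smoothly on the indicated points. The Sobolev, Gagliardo--Nirenberg and Bernstein inequalities are used only in inhomogeneous form and with the three-dimensional exponents, so they hold for $d=1,2$ as well. Constants in $\lesssim$ and $\simeq$ may depend on $N$, on the order of differentiation, and on upper bounds for $T$ and for the number $M$ in \eqref{eq:M}.

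\section{Preliminaries}

The only result on (BW) that we use is the following part of \cite[Theorem 1.1]{HLSS}.

\begin{lemma}\label{lem:local}
Let $d\le3$, $k\ge4$ and $(u_0,u_1)\in X^k$. There is $T>0$, depending only on $N$, $k$ and an upper bound for $\|(u_0,u_1);X^k\|$, such that \textup{(BW)} with \eqref{eq:ID} has a unique solution with $(u-u_0,u_t)\in C([0,T];H^k\oplus H^{k-2})$.
\end{lemma}

Such a solution is a weak solution. Since $u_t$ is tangent to $N$, it satisfies
\begin{equation}\label{eq:cons}
E(t)=E(0),\qquad\|\nabla u(t)\|_2^2\le\|\nabla u_0\|_2^2+2E(0)|t| .
\end{equation}

Next we state the Koch--Tzvetkov type estimate. Its proof is that of \cite[Lemma 2.4]{NW}, arranged so that the constant does not deteriorate as $T\to0$.

\begin{lemma}\label{lem:KT}
Let $y\in L^\infty_TL^2$ and $F\in L^2_TH^{-2}$ satisfy $\partial_ty-i\Delta y=F$. Then for all $l\ge0$,
\[
\|\Pi_ly\|_{L^2_TL^6}^2\le C\bigl(\|\Pi_ly(0)\|_2^2+2^l\|\Pi_ly\|_{L^2_TL^2}^2+2^{-l}\|\Pi_lF\|^2_{L^2_TL^2}\bigr)
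\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
If $|I|\le2$ and $t_I\in I$, the Strichartz estimate \cite{KeT} gives
\[
\|\Pi_ly\|^2_{L^2(I;L^6)}\le C\|\Pi_ly(t_I)\|_2^2+C|I|\,\|\Pi_lF\|^2_{L^2(I;L^2)} .
\]
For $d=3$ this is the endpoint estimate. For $d=1,2$ it follows from the admissible pairs $(6,6)$ and $(3,6)$ and H\"older's inequality. If $T\le2^{-l}$, take $I=[0,T]$ and $t_I=0$. Otherwise split $[0,T]$ into intervals $I$ with $2^{-l}\le|I|\le2^{1-l}$, and let $t_I$ minimize $\|\Pi_ly(t)\|_2$ on $I$. Then $\|\Pi_ly(t_I)\|_2^2\le2^l\|\Pi_ly\|^2_{L^2(I;L^2)}$, and we sum over $I$.
\end{proof}

We now introduce the connection. Extend $P$ to a smooth, compactly supported function on $\R^L$ with values in the symmetric matrices. Then $\omega=P\,dP-dP\,P$ is a one-form on $\R^L$ with values in the real antisymmetric matrices. Let $\cR=d\omega+\omega\wedge\omega$ be its curvature. For a map $y$ into $\R^L$ depending on variables $a,b,\dots$, we put $\Omega_a=\omega(y)\partial_ay$ and $D_a=\partial_a+\Omega_a$. Then
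\begin{equation}\label{eq:curv}
[D_a,D_b]=\cR_{ab}:=\cR(y)(\partial_ay,\partial_by).
\end{equation}

\begin{lemma}\label{lem:transport}
Let $y=y(\theta,t,x)$ be a smooth map into $\R^L$, and let $g$ solve $\partial_\theta g=g\Omega_\theta$ with $g|_{\theta=\theta_0}=I$. Then $g$ is orthogonal and $gD_\mu g^{-1}=\partial_\mu+A_\mu$, where
\begin{equation}\label{eq:transport}
\partial_\mu g=g\Omega_\mu-A_\mu g,\qquad
A_\mu(\theta)=\Omega_\mu(\theta_0)+\int_{\theta_0}^\theta g\,\cR_{\theta\mu}\,g^{-1}d\theta' .
\end{equation}
\end{lemma}

\begin{proof}
Orthogonality follows from the antisymmetry of $\Omega_\theta$. The first identity defines $A_\mu$. Since $gD_\theta g^{-1}=\partial_\theta$, conjugating \eqref{eq:curv} gives $\partial_\theta A_\mu=g\cR_{\theta\mu}g^{-1}$.
\end{proof}

In the rest of this section $u:[0,T]\times\R^d\to N$ is any map with
\begin{equation}\label{eq:M}
\|\nabla u\|_{L^\infty_TH^1}+\|u_t\|_{L^\infty_TL^2}\le M .
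\end{equation}
By interpolation $u$ is uniformly continuous in $(t,x)$. Hence mollification, followed by the nearest point projection $\pi$ onto $N$, gives smooth $N$-valued maps $u^\varepsilon$ on interior time intervals such that
\begin{equation}\label{eq:approx}
\begin{gathered}
u^\varepsilon\to u\ \text{ uniformly},\\
(\nabla u^\varepsilon,u^\varepsilon_t)\to(\nabla u,u_t)\ \text{ in }H^1\oplus L^2\text{, boundedly for a.e. }t .
\end{gathered}
\end{equation}
To treat $u_t$ on the same footing as $\nabla^2u$, we put
\[
v=(\nabla u,\ Ju_t,\ \nabla Ju_t),\qquad V=|v|,\qquad W=|\nabla v|+|v|+|v|^2 .
\]
Since $u_t=Ju_t-\operatorname{div}\nabla Ju_t$, we have $\|v\|_{H^{k-1}}\simeq\|(u,u_t);X^k\|$ and
\[
|\nabla u|\le V,\qquad|u_t|+|\nabla^2u|+|\nabla u|^2\lesssim W,\qquad\|V\|_6+\|W\|_2\lesssim1 .
\]
We shall use the weighted seminorm $[\psi]=\|\,W|\psi|+V|\nabla\psi|\,\|_2$, which satisfies
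\begin{equation}\label{eq:semi}
[\psi]\lesssim\|\psi\|_\infty+\|\nabla\psi\|_3\lesssim\|\psi\|_{H^{7/4}} .
\end{equation}
Unless stated otherwise, $\Omega_\mu$, $D_\mu$ and $\cR_{\mu\nu}$ refer to $y=u$, and $\DO=D_jD_j$. Note that $|\Omega_j|\lesssim V$, $|\Omega_0|+|\nabla\Omega_j|\lesssim W$ and $|\cR_{0j}|\lesssim VW$.

\begin{lemma}\label{lem:cov}
Let $\cL=1-\DO$.

\textup{(i)} For $0\le s\le2$, $\cL:H^s\to H^{s-2}$ is an isomorphism, with bounds uniform in $t$. Moreover $\langle\cL\phi,\phi\rangle\simeq\|\phi\|_{H^1}^2$.

\textup{(ii)} For $\phi,\psi\in\cT$,
\begin{equation}\label{eq:dtL}
\frac d{dt}\langle\cL\phi,\psi\rangle=\langle D_0\phi,\cL\psi\rangle+\langle\cL\phi,D_0\psi\rangle-\langle\cC\phi,\psi\rangle,
\end{equation}
where $\cC\phi=\cR_{0j}D_j\phi+D_j(\cR_{0j}\phi)$ satisfies $|\langle\cC\phi,\psi\rangle|\lesssim[\phi][\psi]$. In particular, $\cL$ is Lipschitz continuous in $t$ as an operator from $H^2$ to $H^{-2}$.
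\end{lemma}

\begin{proof}
We have $\|(\DO-\Delta)\psi\|_2\lesssim[\psi]\lesssim\|\psi\|_{H^{7/4}}$. By the Kato--Rellich theorem $\cL$ is self-adjoint on $H^2$, and $\langle\cL\phi,\phi\rangle=\|\phi\|_2^2+\sum_j\|D_j\phi\|_2^2$. This gives the case $s=2$. The other cases follow by duality and interpolation. The last assertion of (i) follows from $\|\Omega_j\phi\|_2\lesssim\|\phi\|_3\lesssim\|\phi\|_2^{1/2}\|\phi\|_{H^1}^{1/2}$.

For smooth functions \eqref{eq:dtL} holds because $[D_0,\DO]=\cC$. The bound for $\cC$ follows by moving $D_j$ onto $\psi$ in the second term. The general case of \eqref{eq:dtL} follows by \eqref{eq:approx} and mollification of $\phi$ and $\psi$. Taking $\phi$ and $\psi$ independent of $t$, we obtain the Lipschitz bound.
\end{proof}

By a \emph{monomial} with $r$ factors we mean an expression
\[
\mathfrak m=c(u)(\partial^{\beta_1}v,\dots,\partial^{\beta_r}v)
\]
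with spatial derivatives $\partial^{\beta_i}$. Its \emph{weight} is $r+\sum|\beta_i|$.

\begin{lemma}\label{lem:mono}
Let $m\ge1$ and $Y=2+\|v\|_{H^{m+1}}$.

\textup{(i)} If $r\ge2$ and the weight is at most $m+2$, then $\|\mathfrak m\|_2\lesssim Y^{1-1/(2m)}$.

\textup{(ii)} If $r\ge3$ and the weight is at most $m+4$, then $\|\mathfrak m\|_2\lesssim\|v\|_\infty^2Y$.
\end{lemma}

\begin{proof}
The Gagliardo--Nirenberg inequality gives $\|\mathfrak m\|_2\lesssim\|v\|_\infty^{r-1}\|v\|_{H^b}$ with $b=\sum|\beta_i|$. Since $\|v\|_{H^1}\lesssim1$, we have $\|v\|_\infty\lesssim Y^{1/(2m)}$, and $\|v\|_{H^s}\lesssim Y^{(s-1)/m}$ for $1\le s\le m+1$.

In (i), if $r\le m+1$ the resulting exponent of $Y$ is at most
\[
\frac{r-1}{2m}+\frac{m+1-r}{m}=1-\frac{r-1}{2m}.
\]
If $r=m+2$, then $b=0$ and we use $\|\mathfrak m\|_2\lesssim\|v\|_\infty^{m-1}\|v\|_6^3$. In (ii) we keep the factor $\|v\|_\infty^2$. The remaining exponent of $Y$ is at most $1-\frac{r-3}{2m}$ if $r\le m+3$, and at most $\frac{m+1}{2m}\le1$ if $r=m+4$.
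\end{proof}

\section{The covariant Schr\"odinger equation}

In this section $u$ is a weak solution on $[0,T]$ satisfying \eqref{eq:M}. We write $P=P(u)$ and $P_\mu=\partial_\mu(P(u))$. From $P^2=P$ we get $P_\mu=P_\mu P+PP_\mu$ and $PP_\mu P=0$. Consequently $D_\mu$ commutes with $P$, and
\begin{equation}\label{eq:tangent}
D_\mu X=P\partial_\mu X=\partial_\mu X-P_\mu X\qquad\text{if }PX=X .
\end{equation}
Differentiating $\partial_ju=P\partial_ju$, we split $\Delta u$ into its tangential and normal parts:
\[
\Delta u=\tau+\nu,\qquad\tau=P\Delta u=D_j\partial_ju,\qquad\nu=P_j\partial_ju .
\]
Here $|\nu|\lesssim V^2$ and $|\nabla\nu|\lesssim VW$.

\begin{lemma}\label{lem:z}
The function $z=u_t+i\tau$ satisfies
\begin{equation}\label{eq:z}
D_0z-i\DO z=f,
\end{equation}
where $f$ is a finite sum of terms $c(u)(\nabla u,\nabla u,w)$ with $w\in\{\nabla^2u,\ u_t,\ \nabla u\otimes\nabla u\}$. More precisely,
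\begin{equation}\label{eq:zweak}
\int_0^T\bigl\{\langle z,D_0\psi\rangle+\langle iz,\DO\psi\rangle+\langle f,\psi\rangle\bigr\}dt=0\qquad\text{for all }\psi\in\cT_c .
\end{equation}
The functions $z$ and $u_t$ are weakly continuous in $L^2$.
\end{lemma}

\begin{proof}
Let $\psi$ be a real test function and $X=P\psi$. By \eqref{eq:tangent}, $u_t\cdot\partial_tX=u_t\cdot D_0\psi$. Since $PP_jX=0$, we have $P\partial_j(P_jX)=-P_jP_jX$. Hence $P\Delta X=\DO X-P_jP_jX$, and
\[
\tau\cdot\Delta X=\tau\cdot\DO\psi-(PP_jP_j\tau)\cdot\psi .
\]
Since $P\nu=0$, we have $P\partial_j\nu=-P_j\nu$, and so
\[
\int\nu\cdot\Delta X\,dx=-\int\partial_j\nu\cdot(P_j\psi+P\partial_j\psi)\,dx=-\int\{P_j\partial_j\nu+\partial_j(P_j\nu)\}\cdot\psi\,dx .
\]
Thus \eqref{eq:weak} says that
\[
D_0u_t+\DO\tau=PP_jP_j\tau+P_j\partial_j\nu+\partial_j(P_j\nu).
\]
For any smooth map into $N$ we have $D_0\partial_ju=D_ju_t$, so \eqref{eq:curv} gives
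\[
D_0\tau-\DO u_t=\cR_{0j}\partial_ju .
\]
By \eqref{eq:approx}, the weak form of this identity holds for $u$. The two equations together are \eqref{eq:z}.

We have $|f|\lesssim V^2W$, so $\|f\|_{6/5}\lesssim1$. Also $\Omega_0z\in L^\infty_TL^1$. Therefore \eqref{eq:zweak} extends to $\cT_c$ by mollification, and $\partial_tz\in L^\infty_TH^{-2}$. This implies the weak continuity.
\end{proof}

Lemma \ref{lem:KT} needs a forcing term in $L^2_TH^{-1}$, but $\Omega_0z$ is only in $L^1$ and $\Omega_j$ is unbounded. The following change of gauge cures both defects.

\begin{lemma}\label{lem:gauge}
There is a function $g(t,x)$ with values in the orthogonal matrices such that $\partial_\mu g=g\Omega_\mu-A_\mu g$, that is, $gD_\mu g^{-1}=\partial_\mu+A_\mu$, and
\begin{equation}\label{eq:gauge}
\|A_j\|_\infty+\|A_j\|_6+\|\nabla A_j\|_3+\|A_0\|_3+\|\nabla g\|_6\lesssim1
\end{equation}
uniformly in $t$.
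\end{lemma}

\begin{proof}
Let $y=e^{\theta\Delta}u$ for $0<\theta\le1$, and apply Lemma \ref{lem:transport} with $\theta_0=1$. For $\theta>0$ the maps $y$ and $\partial_\theta y$ are smooth in $x$ and Lipschitz in $t$, which suffices for \eqref{eq:transport}.

Put $N_{a,p}(F)^2=\int_0^1\theta^{2a}\|F(\theta)\|_p^2\,d\theta/\theta$. By Plancherel's theorem,
\[
\int_0^1\theta^s\|e^{\theta\Delta}\varphi\|_{H^s}^2\frac{d\theta}\theta\lesssim\|\varphi\|_2^2\qquad(s>0).
\]
We combine this with $\|F\|_3\lesssim\|F\|_{H^{1/2}}$ and $\|F\|_\infty^2\lesssim\|F\|_{H^{5/4}}\|F\|_{H^{7/4}}$. Since $\partial_\theta y=e^{\theta\Delta}\Delta u$, we obtain
\begin{gather*}
N_{3/4,\infty}(\partial_\theta y)+N_{3/4,3}(\nabla\partial_\theta y)\lesssim1,\\
N_{1/4,\infty}(\nabla y)+N_{1/4,3}(\nabla^2y)+N_{1/4,3}(\partial_ty)\lesssim1 .
\end{gather*}
We also have $\|\partial_\theta y\|_\infty\lesssim\theta^{-3/4}$ and $\|\nabla y\|_6\lesssim1$.

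Now $|\cR_{\theta\mu}|\lesssim|\partial_\theta y||\partial_\mu y|$. By \eqref{eq:transport} and the Cauchy--Schwarz inequality we get, uniformly in $\theta$,
\begin{align*}
\|A_j\|_\infty+\|A_0\|_3&\lesssim1+\int_0^1\|\partial_\theta y\|_\infty(\|\nabla y\|_\infty+\|\partial_ty\|_3)\,d\theta\lesssim1,\\
\|A_j\|_6&\lesssim1+\int_0^1\|\partial_\theta y\|_\infty\|\nabla y\|_6\,d\theta\lesssim1 .
\end{align*}
The first identity in \eqref{eq:transport} then gives $\|\nabla g\|_6\lesssim1$. Differentiating the second, we find
\begin{align*}
\|\nabla A_j\|_3\lesssim1+\int_0^1\bigl\{&\|\nabla\partial_\theta y\|_3\|\nabla y\|_\infty+\|\partial_\theta y\|_\infty\|\nabla^2y\|_3\\
&+\|\partial_\theta y\|_\infty\|\nabla y\|_6(\|\nabla y\|_6+\|\nabla g\|_6)\bigr\}d\theta\lesssim1 .
\end{align*}
As $\theta\to0$, the integrals defining $A_\mu$ converge absolutely in these norms. The matrix $g$ converges uniformly, since $\|\Omega_\theta\|_\infty\lesssim\theta^{-3/4}$, and $\omega(y)\partial_\mu y\to\omega(u)\partial_\mu u$ in $L^2$. Hence the limits at $\theta=0$ have the required properties.
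\end{proof}

The equation for $g$ shows that $\partial_tg$ and $\nabla^2g$ belong to $L^\infty_T(L^2+L^3)$. Thus multiplication by $g^{\pm1}$ preserves $\cT_c$. It is also bounded on $L^2$ and on $H^1$, and hence on $H^{1/4}$.

\begin{proposition}\label{prop:smoothing}
Let $\sigma(t)=\|v(t)\|_{B^{1/2}_{6,2}}$. Then
\begin{equation}\label{eq:smoothing}
\int_0^T\sigma(t)^2dt\lesssim1 .
\end{equation}
\end{proposition}

\begin{proof}
Replacing $\psi$ by $g^{-1}\psi$ in \eqref{eq:zweak}, we see that $Z=gz$ satisfies
\[
\partial_tZ-i\Delta Z=2i\partial_j(A_jZ)+(-A_0-i\partial_jA_j+iA_jA_j)Z+gf .
\]
By \eqref{eq:gauge}, $A_jZ$ is bounded in $L^2$ and the last two terms are bounded in $L^{6/5}$. So the right-hand side is bounded in $L^\infty_TH^{-1}$. We multiply the inequality of Lemma \ref{lem:KT} by $2^{-l}$ and sum over $l$. This gives $\|Z\|_{L^2_TB^{-1/2}_{6,2}}\lesssim1$.

Multiplication by $g$ is bounded on $L^{6/5}$. It is also bounded on $W^{1,6/5}$, because $\|(\nabla g)\psi\|_{6/5}\le\|\nabla g\|_6\|\psi\|_{3/2}$. By duality and real interpolation, multiplication by $g^{-1}$ is bounded on $B^{-1/2}_{6,2}=(W^{-1,6},L^6)_{1/2,2}$. Hence $u_t$ and $\tau$ are bounded in $L^2_TB^{-1/2}_{6,2}$. The same is true of $\nu$, which is bounded in $W^{1,3/2}\subset H^{1/2}\subset B^{-1/2}_{6,2}$. Since $\nabla u=J\nabla u-\nabla J(\tau+\nu)$, we obtain \eqref{eq:smoothing}.
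\end{proof}

We shall use \eqref{eq:smoothing} through the following consequences of the Bernstein and Cauchy--Schwarz inequalities. For $n\ge1$,
\begin{equation}\label{eq:split}
\begin{gathered}
\|S_nv\|_\infty\lesssim\sqrt n\,\sigma,\qquad\|(1-S_n)v\|_3\lesssim2^{-n/2},\\
\|(1-S_n)a\|_\infty\lesssim2^{-n/2}\|\nabla a\|_6 .
\end{gathered}
\end{equation}

\section{Global existence of regular solutions}

\begin{proposition}\label{prop:global}
Let $(u_0,u_1)\in\bigcap_kX^k$. Then the solution given by Lemma \textup{\ref{lem:local}} extends to all $t\in\R$, and satisfies \eqref{eq:growth} for every $k\ge3$.
\end{proposition}

\begin{proof}
By time reversal we consider only $t\ge0$. Let $k\ge3$ and $m=k-2$. Let $u$ be a solution on $[0,T]$ in the class of Lemma \ref{lem:local}, with index $\max\{k,5\}$. By \eqref{eq:cons}, the bound \eqref{eq:M} holds with $M$ depending only on $T$ and $\|(u_0,u_1);X^2\|$.

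Let $D^\beta=D_{j_1}\cdots D_{j_m}$ range over all products of $m$ spatial covariant derivatives, and put
\[
\cE=2+\sum_\beta\|D^\beta z\|_2 .
\]
A spatial covariant derivative raises the weight of a monomial by one and does not decrease the number of factors. Hence $D^\beta z-\partial^\beta(u_t+i\Delta u)$ is a sum of monomials with at least two factors and weight at most $m+2$. Lemma \ref{lem:mono}(i) and Young's inequality give $\cE\simeq Y=2+\|v\|_{H^{m+1}}$.

Next we apply $D^\beta$ to \eqref{eq:z} and use \eqref{eq:curv}. The curvatures $\cR_{jj'}$ and $\cR_{0j}$ consist of monomials with two factors and weights at most $2$ and $3$ respectively. The term $f$ consists of monomials with at least three factors and weight at most $4$. Therefore
\[
(D_0-i\DO)D^\beta z=f_\beta,
\]
where $f_\beta$ is a sum of monomials with at least three factors and weight at most $m+4$. The operator $\Omega_0-i\DO$ is skew-symmetric. Its coefficients $\Omega_\mu$ are bounded and Lipschitz in $x$, so Friedrichs' commutator lemma justifies the $L^2$ energy inequality for $D^\beta z$. By Lemma \ref{lem:mono}(ii),
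\[
\cE(t)\le\cE(0)+C\int_0^t\|v\|_\infty^2\,\cE\,dt' .
\]
We use \eqref{eq:split} with $2^{n/2}\simeq\cE$. Since $\|\nabla v\|_6\lesssim\cE$, it gives $\|v\|_\infty^2\lesssim(1+\sigma^2)\log\cE$. The logarithmic Gronwall inequality and Proposition \ref{prop:smoothing} now yield
\[
\log\cE(t)\le\log\cE(0)\,\exp\Bigl(C\int_0^T(1+\sigma^2)\,dt'\Bigr)\lesssim\log\cE(0).
\]
This is \eqref{eq:growth}. For each $k\ge5$, this bound and Lemma \ref{lem:local} show that the solution in $X^k$ is global. By uniqueness it does not depend on $k$.
\end{proof}

\section{Uniqueness of weak solutions}

\begin{proposition}\label{prop:diff}
Let $u$ and $u'$ be weak solutions on $[0,T]$ satisfying \eqref{eq:M}, with $u'(0)-u(0)\in L^2$. Put $e=u'-u$ and $\delta(t)=\|e(t)\|_{H^1}+\|e_t(t)\|_{H^{-1}}$. Then
\begin{equation}\label{eq:holder}
\sup_{0\le t\le T}\delta(t)\le C\bigl(\delta(0)+\delta(0)^\gamma\bigr),
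\end{equation}
where $C$ and $\gamma>0$ depend only on $N,M,T$. In particular, weak solutions with the same data coincide.
\end{proposition}

\begin{proof}
Primes mark quantities associated with $u'$. In this proof $V$, $W$ and $\sigma$ denote the sums of the corresponding quantities for $u$ and $u'$, and $[\,\cdot\,]$ is defined with these $V$ and $W$. We put
\[
q=Je_t-ie .
\]
Then $\|q\|_{H^1}\simeq\delta$. Since $N$ is compact, $\|q\|_\infty+\|\nabla q\|_{H^1}\lesssim1$.

\Step1 We derive an equation for the difference. Apply Lemma \ref{lem:transport} to $y=u+\theta e$ with $\theta_0=0$, and denote the resulting matrix at $\theta=1$ by $G$. It is a smooth function of the pair $(u,u')$, equal to $I$ on the diagonal, so $|G-I|\lesssim|e|$. By \eqref{eq:transport},
\[
GD'_\mu G^{-1}=D_\mu+B_\mu,\qquad B_\mu=c(u,u')(e,\partial_\mu u)+c(u,u')(e,\partial_\mu u').
\]
This is a pointwise identity between first derivatives, so by the chain rule it holds for our maps. We have
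\[
|B_0|\lesssim W|e|,\qquad|B_j|\lesssim V|e|,\qquad|\nabla B_j|\lesssim W|e|+V|\nabla e| .
\]
Put $\zeta=Gz'-z$. Testing the equation for $z'$ with $G^{-1}\psi$, we obtain
\begin{equation}\label{eq:zeta}
D_0\zeta-i\DO\zeta=H,
\end{equation}
where
\[
\langle H,\psi\rangle=\langle Gz',B_0\psi\rangle+\langle iGz',\{(D_j+B_j)(D_j+B_j)-\DO\}\psi\rangle+\langle Gf'-f,\psi\rangle .
\]
We claim that
\begin{equation}\label{eq:H}
|\langle H,\psi\rangle|\lesssim[q][\psi].
\end{equation}
Since $|z'|\lesssim W$, the first two terms are bounded by a constant times
\[
\int W\bigl\{(W|e|+V|\nabla e|)|\psi|+V|e||\nabla\psi|\bigr\}dx\lesssim[q][\psi].
\]
By the form of $f$, the function $Gf'-f$ is a sum of terms of size $W(W|e|+V|\nabla e|)$ and of the terms
\[
c(u)(\nabla u,\nabla u,\nabla^2e),\qquad c(u)(\nabla u,\nabla u,(1-\Delta)Je_t).
\]
We integrate by parts once in the terms containing second derivatives of $q$. The last two expressions then contribute at most a constant times
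\[
\int\bigl\{|\nabla q|(VW|\psi|+V^2|\nabla\psi|)+V^2|q||\psi|\bigr\}dx\lesssim[q][\psi].
\]
This proves \eqref{eq:H}.

\Step2 We pass to the function $\phi=\cL^{-1}\zeta$. By Lemma \ref{lem:cov}, $\|\phi\|_{H^2}\lesssim1$. By \eqref{eq:zeta}, \eqref{eq:H} and \eqref{eq:semi}, $\zeta$ is Lipschitz in $t$ with values in $H^{-2}$. The identity
\[
\phi(t)-\phi(s)=\cL(t)^{-1}\bigl\{\zeta(t)-\zeta(s)-(\cL(t)-\cL(s))\phi(s)\bigr\}
\]
and Lemma \ref{lem:cov} then show that $\phi\in\cT$. We insert $\zeta=\cL\phi$ in the weak form of \eqref{eq:zeta}, and use \eqref{eq:dtL} and $\langle i\cL\phi,\DO\psi\rangle=\langle i\DO\phi,\cL\psi\rangle$. We obtain
\begin{equation}\label{eq:phi}
D_0\phi-i\DO\phi=\cL^{-1}(H+\cC\phi).
\end{equation}
Put $\kappa(t)=[q]+[\phi]$, which is a bounded function. We apply \eqref{eq:dtL} with $\psi=\phi$. Since $\langle i\DO\phi,\cL\phi\rangle=0$, it gives
\begin{equation}\label{eq:energy}
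\Bigl|\frac d{dt}\langle\cL\phi,\phi\rangle\Bigr|=|2\langle H,\phi\rangle+\langle\cC\phi,\phi\rangle|\lesssim\kappa^2 .
\end{equation}
By \eqref{eq:semi} and Lemma \ref{lem:cov} we also have
\begin{equation}\label{eq:gain}
\|\cL^{-1}(H+\cC\phi)\|_{H^{1/4}}\lesssim\|H+\cC\phi\|_{H^{-7/4}}\lesssim\kappa .
\end{equation}

\Step3 We compare $\phi$ with $q$. We have
\[
\zeta=e_t+i\Delta e+(G-I)z'-i(\nu'-\nu).
\]
The function $\nu'-\nu$ consists of terms of size $V^2|e|$ and of terms $c(u)(\nabla u,\nabla e)$ and $c(u)(\nabla u',\nabla e)$. We move the derivative off $e$ in the latter terms and obtain
\[
\zeta=e_t+i\Delta e+a_0+\partial_ja_j,\qquad|a_0|\lesssim W|e|,\quad|a_j|\lesssim V|e| .
\]
In particular $\|\phi\|_{H^1}\simeq\|\zeta\|_{H^{-1}}\lesssim\delta$. Likewise $\zeta=\cL\phi$ differs from $(1-\Delta)\phi$ by an expression of the same form, with $|\phi|$ in place of $|e|$. With $\rho=|e|+|\phi|$ we therefore have
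\[
\phi=q+iJe+J(b_0+\partial_jb_j),\qquad|b_0|\lesssim W\rho,\quad|b_j|\lesssim V\rho .
\]
The last term satisfies
\begin{align*}
\|J(b_0+\partial_jb_j)\|_{H^1}&\lesssim\|b_0\|_{6/5}+\sum_j\|b_j\|_2\lesssim\|\rho\|_3\le\|\rho\|_2^{1/2}\|\rho\|_6^{1/2},\\
\|J(b_0+\partial_jb_j)\|_\infty&\lesssim\|b_0\|_{12/7}+\sum_j\|b_j\|_4\lesssim\|\rho\|_{12}\le\|\rho\|_6^{1/2}\|\rho\|_\infty^{1/2}.
\end{align*}
By Young's inequality we conclude that
\begin{equation}\label{eq:compare}
\delta^2\simeq\langle\cL\phi,\phi\rangle+\|e\|_2^2,\qquad\|q\|_\infty\lesssim\|\phi\|_\infty+\delta .
\end{equation}
The bounds \eqref{eq:split} for $v$ and $v'$ give
\[
\|V\nabla a\|_2\lesssim\sqrt n\,\sigma\|\nabla a\|_2+2^{-n/2}\|\nabla a\|_6 .
\]
Taking $a=q$ and $a=\phi$, we get for every $n\ge1$
\begin{equation}\label{eq:kappa}
\kappa\lesssim\|\phi\|_\infty+\sqrt n\,(1+\sigma)\delta+2^{-n/2}.
\end{equation}
Here and below the constants are independent of $n$.

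\Step4 We estimate $\|\phi\|_\infty$ by Lemma \ref{lem:KT}. Let $g$ be the gauge of Lemma \ref{lem:gauge} for $u$, and let $\Phi=g\phi$. Then $|\Phi|=|\phi|$, $\|\Phi\|_{H^1}\lesssim\delta$ and $\|\nabla\Phi\|_6\lesssim1$. By \eqref{eq:phi}, we have $\partial_t\Phi-i\Delta\Phi=F_1+F_2$ with
\[
F_1=2iA_j\partial_j\Phi+(-A_0+i\partial_jA_j+iA_jA_j)\Phi,\qquad F_2=g\cL^{-1}(H+\cC\phi).
\]
By \eqref{eq:gauge} and \eqref{eq:gain}, $\|F_1\|_2\lesssim\delta$ and $\|F_2\|_{H^{1/4}}\lesssim\kappa$.

Fix $t\le T$, and write $|h|_t$ for the norm of a scalar function $h$ in $L^2(0,t)$. Lemma \ref{lem:KT} and Bernstein's inequality give
\[
\|\Pi_l\Phi\|_{L^2_tL^\infty}\lesssim2^{l/2}\|\Pi_l\Phi(0)\|_2+2^l\|\Pi_l\Phi\|_{L^2_tL^2}+\|\Pi_lF_1\|_{L^2_tL^2}+2^{-l/4}|\kappa|_t .
\]
We sum this over $l_0<l\le n$ by the Cauchy--Schwarz inequality, where $l_0\ge1$ will be chosen below. For the low frequencies we use $\|S_{l_0}\Phi\|_\infty\lesssim2^{l_0/2}\delta$, and for $l>\max\{n,l_0\}$ we use the last bound in \eqref{eq:split}. The result is
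\[
\|\phi\|_{L^2_tL^\infty}\lesssim\sqrt n\,(\delta(0)+|\delta|_t)+2^{l_0/2}|\delta|_t+2^{-l_0/4}|\kappa|_t+2^{-n/2}.
\]
We insert this in \eqref{eq:kappa} and fix $l_0$ so large, depending only on $N,M,T$, that the term $2^{-l_0/4}|\kappa|_t$ is absorbed. Thus
\begin{equation}\label{eq:kappa2}
|\kappa|_t^2\lesssim n\,\delta(0)^2+2^{-n}+n\int_0^t(1+\sigma)^2\delta^2\,dt' .
\end{equation}

\Step5 We have $|\frac d{dt}\|e\|_2^2|\lesssim\delta^2$. Together with \eqref{eq:energy}, \eqref{eq:compare} and \eqref{eq:kappa2}, this gives
\[
\delta(t)^2\le C_0\bigl(n\,\delta(0)^2+2^{-n}\bigr)+C_0\,n\int_0^t(1+\sigma)^2\delta^2\,dt'
\]
for all $n\ge1$. The same inequality, with the same $C_0$, holds starting from any other time in $[0,T]$.

By Proposition \ref{prop:smoothing}, $[0,T]$ can be divided into at most $K=K(N,M,T)$ intervals $[t_0,t_1]$ on which
\[
C_0\int_{t_0}^{t_1}(1+\sigma)^2dt'\le\tfrac14\log2 .
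\]
On such an interval Gronwall's inequality gives
\[
\delta(t)^2\le C_0\,2^{n/4}\bigl(n\,\delta(t_0)^2+2^{-n}\bigr).
\]
If $\delta(t_0)=0$ we let $n\to\infty$. If $0<\delta(t_0)\le1$ we choose $2^{-n}\simeq\delta(t_0)^2$, and otherwise we take $n=1$. In all cases $\delta(t)\lesssim\delta(t_0)+\delta(t_0)^{1/2}$. Iterating, we obtain \eqref{eq:holder} with $\gamma=2^{-K}$.
\end{proof}

\section{Solutions in the energy space and continuous dependence}

\begin{proof}[Proof of Theorem \textup{\ref{thm:energy}}]
Uniqueness follows from Proposition \ref{prop:diff} and time reversal.

\Step1 We construct the solution. Let $\eta_n$ be a standard sequence of mollifiers. For large $n$ put
\[
u_0^n=\pi(\eta_n*u_0),\qquad u_1^n=P(u_0^n)(\eta_n*u_1).
\]
These data belong to $\bigcap_kX^k$, and $(u_0^n-u_0,u_1^n-u_1)\to0$ in $H^2\oplus L^2$. Let $u^n$ be the global solutions given by Proposition \ref{prop:global}. By \eqref{eq:cons} they satisfy \eqref{eq:M} on each interval $[-T,T]$, uniformly in $n$.

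By Proposition \ref{prop:diff} there is a map $u$ such that $(u^n-u,u^n_t-u_t)\to0$ in $C([-T,T];H^1\oplus H^{-1})$. By interpolation $u^n-u\to0$ in $C([-T,T];H^{7/4})$. Hence $u$ takes values in $N$ and has the data \eqref{eq:ID}. By lower semicontinuity it satisfies \eqref{eq:cons}, with $E(t)\le E(0)$ in place of the equality.

It remains to verify \eqref{eq:weak}. Put
\[
\mathcal B(u,X)=\iint(u_t\cdot X_t-\Delta u\cdot\Delta X)\,dx\,dt,
\]
and let $X=P(u)\psi$ for a test function $\psi$. By weak convergence, $\mathcal B(u^n,X)\to\mathcal B(u,X)$. We split
\[
X=P(u^n)X+\chi_n,\qquad\chi_n=(P(u)-P(u^n))X .
\]
The equation for $u^n$ gives $\mathcal B(u^n,P(u^n)X)=0$. The field $\chi_n$ is normal to $N$ along $u^n$, and $\|\chi_n\|_\infty+\|\nabla\chi_n\|_3\to0$ uniformly in $t$.

For a smooth map into $N$, differentiation of $u_t=Pu_t$ and $\tau=P\tau$ gives
\[
(1-P)u_{tt}=P_0u_t,\qquad(1-P)\Delta\tau=2P_j\partial_j\tau+(\Delta P)\tau .
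\]
We write $\Delta^2u=\Delta\tau+\Delta\nu$ and integrate by parts once in the terms containing $\partial_j\tau$ and $\Delta\nu$. For a normal field $\chi$ this yields
\[
|\langle u_{tt}+\Delta^2u,\chi\rangle|\lesssim\int(W^2|\chi|+VW|\nabla\chi|)\,dx\lesssim\|\chi\|_\infty+\|\nabla\chi\|_3 .
\]
Applied to $u^n$ and $\chi_n$, it shows that $\mathcal B(u^n,\chi_n)\to0$. Thus $\mathcal B(u,X)=0$, and $u$ is a weak solution.

\Step2 We prove conservation of energy and continuity in time. For every $t_0$, the pair $(u(t_0),u_t(t_0))$ belongs to $X^2$ by weak continuity. By uniqueness, Step 1 applied at time $t_0$ produces the same solution $u$. Hence $E(0)\le E(t_0)$, and $E$ is constant. The pair $(u_t,\Delta u)$ is thus weakly continuous in $L^2$ with constant norm, so it is strongly continuous. Since $u-u_0\in C(\R;L^2)$, we conclude that $(u-u_0,u_t)\in C(\R;H^2\oplus L^2)$.

\Step3 We prove continuous dependence. Let $u^n$ now be the solutions with data converging as in the theorem. By \eqref{eq:cons} and Proposition \ref{prop:diff}, $(u^n-u,u^n_t-u_t)\to0$ in $C([-T,T];H^1\oplus H^{-1})$. If $t_n\to t$ in $[-T,T]$, it follows that $(u^n_t,\Delta u^n)(t_n)$ converges weakly in $L^2$ to $(u_t,\Delta u)(t)$. The norms converge because the energies do, so the convergence is strong. Together with the continuity of $u$, this gives uniform convergence in $H^2\oplus L^2$.
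\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:reg}}]
If $(u_0,u_1)\in X^k$, the data in Step 1 above satisfy $(u_0^n-u_0,u_1^n-u_1)\to0$ in $H^k\oplus H^{k-2}$. The bound \eqref{eq:growth} holds for $u^n$ by Proposition \ref{prop:global}, and passes to $u$ by lower semicontinuity.

Let $k\ge4$. By uniqueness, the solution of Lemma \ref{lem:local} starting from $(u(t_0),u_t(t_0))$ coincides with $u$. By \eqref{eq:growth} its existence time is bounded below when $t_0$ ranges over a bounded set. Hence $(u-u_0,u_t)$ is continuous in $H^k\oplus H^{k-2}$. If the data belong to every $X^k$, the equation then gives smoothness in $t$ as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} I.~Bejenaru and D.~Tataru, Global wellposedness in the energy space for the Maxwell--Schr\"odinger system, Comm. Math. Phys. {\bf 288} (2009).

\bibitem{BG} H.~Brezis and T.~Gallou\"et, Nonlinear Schr\"odinger evolution equations, Nonlinear Anal. {\bf 4} (1980).

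\bibitem{BGT} N.~Burq, P.~G\'erard and N.~Tzvetkov, Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds, Amer. J. Math. {\bf 126} (2004).

\bibitem{CSU} N.-H.~Chang, J.~Shatah and K.~Uhlenbeck, Schr\"odinger maps, Comm. Pure Appl. Math. {\bf 53} (2000).

\bibitem{HLSS} S.~Herr, T.~Lamm, T.~Schmid and R.~Schnaubelt, Biharmonic wave maps: local wellposedness in high regularity, Nonlinearity {\bf 33} (2020).

\bibitem{HLS} S.~Herr, T.~Lamm and R.~Schnaubelt, Biharmonic wave maps into spheres, Proc. Amer. Math. Soc. {\bf 148} (2020).

\bibitem{K} J.~Kato, Existence and uniqueness of the solution to the modified Schr\"odinger map, Math. Res. Lett. {\bf 12} (2005).

\bibitem{KeT} M.~Keel and T.~Tao, Endpoint Strichartz estimates, Amer. J. Math. {\bf 120} (1998).

\bibitem{KK} C.~E.~Kenig and K.~D.~Koenig, On the local well-posedness of the Benjamin--Ono and modified Benjamin--Ono equations, Math. Res. Lett. {\bf 10} (2003).

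\bibitem{KT} H.~Koch and N.~Tzvetkov, On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$, Int. Math. Res. Not. (2003), no.~26.

\bibitem{M} H.~McGahagan, An approximation scheme for Schr\"odinger maps, Comm. Partial Differential Equations {\bf 32} (2007).

\bibitem{NW} M.~Nakamura and T.~Wada, Global existence and uniqueness of solutions to the Maxwell--Schr\"odinger equations, Comm. Math. Phys. {\bf 276} (2007).

\bibitem{S1} T.~Schmid, Energy bounds for a fourth-order equation in low dimensions related to wave maps, Proc. Amer. Math. Soc. {\bf 151} (2023).

\bibitem{S2} T.~Schmid, Global results for a Cauchy problem related to biharmonic wave maps, preprint (2021).

\bibitem{T} T.~Tao, Geometric renormalization of large energy wave maps, Journ\'ees \'Equations aux D\'eriv\'ees Partielles (2004).

\bibitem{Y} V.~I.~Yudovich, Non-stationary flows of an ideal incompressible fluid, Zh. Vychisl. Mat. Mat. Fiz. {\bf 3} (1963).

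\end{thebibliography}

\end{document}
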